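\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{prob}{Problem}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title{Canonical decompositions of graphs into\\ unbreakable parts and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A set of vertices is \emph{$(q,k)$-unbreakable} if every separation of order at most $k$ has a side containing at most $q$ of them. We prove that for every $k$ there is a $q$ such that every finite graph, whatever its connectivity, has a canonical tree-decomposition of adhesion at most $k$ in which every part is $(q,k)$-unbreakable or has a torso that is a \emph{ring}: a cycle of pieces of bounded size together with at most $k$ apex vertices. Rings cannot be avoided.

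As consequences we obtain a canonical structure theorem for the graphs without a $(k+1)$-block, and we show that the Grohe--Marx structure theorem for excluded topological minors holds with a canonical tree-decomposition. Neither needs an exception for rings.
\end{abstract}

\section{Introduction}

Given integers $q$ and $k$, a set $U$ of vertices of a graph $G$ is \emph{$(q,k)$-unbreakable} in $G$ if no set of at most $k$ vertices separates more than $q$ other vertices of $U$ from more than $q$ others. A \emph{$k$-block} is a maximal set of at least $k$ vertices no two of which can be separated by fewer than $k$ other vertices. Both notions measure connectivity in the ambient graph, and both are meant to describe the highly connected pieces of which a graph is made.

The model for a decomposition into such pieces is Tutte's theorem~\cite{Tutte} that every 2-connected graph splits along 2-separators into 3-connected graphs, cycles and $K^2$s. Tutte's decomposition has two virtues: each piece is highly connected or has a simple shape, and the decomposition is \emph{canonical}, so that it commutes with isomorphisms. The search for an analogue for arbitrary graphs and separators of arbitrary size is what motivates the study of $k$-blocks in~\cite{blocks,CDHS}.

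So far the two virtues have been obtained separately. The decompositions of \cite{CDHH,CDHS} are canonical and distinguish all the $k$-blocks and tangles, but their parts can still be cut in many ways by few vertices. Lean tree-decompositions \cite{blocks,Cygan} have unbreakable parts, but they are not canonical. Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{LPPS} describe a canonical decomposition into unbreakable parts as the tool one would wish for in isomorphism testing. Long cycles show that it cannot exist as stated, and they work around it.

More is known if the graph has no separator smaller than those along which it is to be cut. Carmesin and Kurkofka~\cite{CK} and Kurkofka and Planken~\cite{KP} found exact analogues of Tutte's theorem for 3-connected and for 4-connected graphs. Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP} recently gave an approximate analogue for the $k$-separations of $k$-connected graphs. Such results cannot simply be applied for $k=1,2,\dots$ in turn, because the pieces obtained at one level are not connected enough for the next; see the discussion in~\cite{KP} and Example~\ref{torus} below.

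Our aim is to obtain both virtues for all graphs. We show that cycles, suitably thickened, are the only obstruction. A graph $H$ is a \emph{ring of order $j$} if its vertex set is a disjoint union
\[
W\cup Z_1\cup P_1\cup Z_2\cup P_2\cup\dots\cup Z_m\cup P_m\qquad(m\ge4)
\]
such that the $Z_i$ have a common size $w\ge 0$, we have $|W|+2w=j$, and every edge of $H-W$ lies within $Z_i\cup P_i\cup Z_{i+1}$ for some $i\in\mathbb Z_m$. The sets $P_i$ are the \emph{petals} of the ring. Long cycles, wheels and powers of cycles are rings with small petals; so is $K_{j,n}$, with $w=0$. Let
\[
q_{-1}:=0\qquad\text{and}\qquad q_j:=6(j+1)(q_{j-1}+j)\quad\text{for }j\ge0 .
\]
Then $q_j<2\cdot 6^j\,(j+1)!$ for all $j\ge0$.

\begin{thm}\label{main}
For every $k\ge0$, every graph $G$ has a canonical tree-decomposition of adhesion at most $k$ each of whose parts $V_t$ satisfies one of the following:
\begin{enumerate}[\rm(i)]
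\item $V_t$ is $(q_k+k,k)$-unbreakable in $G$, and the vertex set of its torso is $(q_j,j)$-unbreakable in that torso for every $j\le k$;
\item the torso of $V_t$ is a ring of some order $j\le k$ whose petals have size at most~$q_j$.
\end{enumerate}
\end{thm}

Taking $k\ge|G|$ gives one decomposition that deals with separations of all orders at once.

Our first application is to blocks. It was asked in~\cite{blocks} whether the absence of a $k$-block is witnessed by a tree-like decomposition. Diestel, Eberenz and Erde~\cite{DEE} gave an abstract answer, and Wei\ss auer~\cite{Weissauer} a concrete one: such a graph has a tree-decomposition whose torsos have few vertices of large degree. We show that this witness can be chosen canonically.

\begin{thm}\label{blockthm}
For every $k$ there is a $\Delta$ such that every graph $G$ has a canonical tree-decomposition of adhesion at most $k$ with the following property. In each torso, the vertices of degree greater than $\Delta$ either number at most $k$ or lie in a common $(k+1)$-block of~$G$.
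\end{thm}

Our second application is to the structure theorem of Grohe and Marx~\cite{GM}. To make their decomposition invariant under automorphisms, they replace its tree with a directed acyclic graph. For the structure theorem itself, a tree turns out to suffice.

\begin{thm}\label{topthm}
For every $r\ge2$ there is a $\Delta$ such that every graph without a subdivision of $K^r$ has a canonical tree-decomposition of adhesion less than $r^2$ in which every torso either has no $K^{3r^2}$ minor or has fewer than $r^2$ vertices of degree greater than~$\Delta$.
\end{thm}

The proof of Theorem~\ref{main} is self-contained. We always work at the least order at which the current torso can be cut into two large sides. At that order, submodularity behaves as it does for minimum separators, provided that all the sets involved are large. If every large cut is crossed by another, the torso is a ring. If not, we shrink the smallest uncrossed sides until they no longer touch, and split them all off.

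Cutting where nothing crosses is Tutte's idea; it also underlies \cite{CK,KP}, and in approximate form~\cite{BCKP}. Cyclic arrangements of crossing separations appear as flowers in~\cite{CW} and as wheels in~\cite{PY}. Separators that are well linked on both sides, as in Lemma~\ref{large}, are used by Korhonen~\cite{Korhonen}. The passage from Theorem~\ref{blockthm} to Theorem~\ref{topthm} follows the method of Erde and Wei\ss auer~\cite{EW}.

All our graphs are finite. Section~\ref{basics} contains terminology and background, and Section~\ref{examples} some examples. Crossed cuts are treated in Section~\ref{rings} and uncrossed ones in Section~\ref{stars}. We prove Theorem~\ref{main} in Section~\ref{decomposition}, and Theorems \ref{blockthm} and~\ref{topthm} in Sections \ref{blocksec} and~\ref{topsec}. We close with two problems.

\section{Terminology and background}\label{basics}

We follow~\cite{Diestel}, except that we write separations as triples. A \emph{separation} of a graph $H$ is a triple $(X,Z,Y)$ of disjoint sets with union $V(H)$ such that no edge joins $X$ to~$Y$. Its \emph{sides} are $X$ and $Y$, and its \emph{order} is $|Z|$. Thus $U$ is $(q,k)$-unbreakable if $\min\{|X\cap U|,|Y\cap U|\}\le q$ whenever $|Z|\le k$. We call $H$ itself $(q,k)$-unbreakable if $V(H)$ is.

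For $X\sub V(H)$ let $N(X)$ be the set of its neighbours outside $X$, and put $X^*:=V(H)\sm(X\cup N(X))$. Two sets \emph{touch} if they intersect or are joined by an edge. The following lemma is immediate.

\begin{lem}\label{counting}
Let $(X,Z,Y)$ and $(X',Z',Y')$ be separations. Then
\begin{align*}
N(X\cap X')&\sub(X\cap Z')\cup(Z\cap Z')\cup(Z\cap X'),\\
N(Y\cap Y')&\sub(Y\cap Z')\cup(Z\cap Z')\cup(Z\cap Y'),
\end{align*}
and the sizes of the two sets on the right sum to $|Z|+|Z'|$.\qed
\end{lem}

Let $(T,\cV)$ be a tree-decomposition of $G$, with parts $V_t$. Its \emph{adhesion sets} are the sets $V_t\cap V_{t'}$ with $tt'\in E(T)$, and its \emph{adhesion} is their maximum size. The \emph{torso} at $t$ arises from $G[V_t]$ by making all the adhesion sets at $t$ complete. The decomposition is \emph{canonical} if it is constructed from $G$ without any choices, so that graph isomorphisms induce isomorphisms of the decomposition trees that map parts to parts. In particular, the automorphism group of $G$ then acts on~$T$.

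\begin{lem}\label{glue}
Suppose that we are given a tree-decomposition $(T,\cV)$ of $G$ and a tree-decomposition of each of its torsos, all of adhesion at most~$k$. Then $G$ has a tree-decomposition of adhesion at most $k$ each of whose torsos is a torso of one of the latter decompositions or a complete graph of order at most~$k$. It is obtained from the given decompositions without any choices.
\end{lem}

\begin{proof}
Let $T_t$ be the decomposition tree for the torso $H_t$ at~$t$. Every adhesion set $S$ at $t$ is complete in $H_t$, so the nodes of $T_t$ whose parts contain $S$ form a non-empty subtree. Its centre is a node or an edge. Subdivide, once, every edge of $T_t$ that occurs as such a centre, and give the new node the adhesion set of that edge as its part. Now every adhesion set $S$ at $t$ determines a node $c(t,S)$ whose part contains~$S$.

For every edge $tt'$ of $T$, with adhesion set $S$ say, join $c(t,S)$ to $c(t',S)$. This gives a tree-decomposition of $G$, whose new adhesion sets are those of $(T,\cV)$. These are complete in the graphs $H_t$, so no torso gains an edge. No torso loses an edge either: for any node $s$ of $T_t$, the vertices of $S$ in the part at $s$ lie in one adhesion set at $s$, that of the first edge on the path from $s$ to $c(t',S)$.
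\end{proof}

The remaining background is needed only in Section~\ref{topsec}. A \emph{$K^m$-model} is a family of $m$ disjoint, connected, pairwise adjacent \emph{branch sets}. Consider a separation $(X,Z,Y)$ of order less than~$\ell$. An $\ell$-block is contained in exactly one of $X\cup Z$ and $Y\cup Z$. Likewise, exactly one of $X$ and $Y$ contains a branch set of a given $K^{3\ell}$-model. We say that the block or model \emph{points to} that side. The separation \emph{distinguishes} a block and a model if they point to different sides.

Since every $K^{3\ell}$-model defines a tangle of order $\ell$ in this way, the following is a special case of the results of~\cite{CDHH}.

\begin{thm}\label{ToT}
Every graph has a canonical tree-decomposition of adhesion less than $\ell$ with the following property. If an $\ell$-block and a $K^{3\ell}$-model are distinguished by a separation of order less than $\ell$, then the decomposition induces a separation of minimum order that distinguishes them.
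\end{thm}

We also need a lemma of Robertson and Seymour~\cite{RS}, in the form in which it is used in~\cite{EW}.

\begin{lem}\label{rooted}
Let $S$ be a set of vertices of a graph that has a $K^m$-model with $m\ge2|S|$. Suppose that there is no separation $(X,Z,Y)$ of order less than $|S|$ such that $Y$ contains a branch set and avoids~$S$. Then the graph has a $K^{|S|}$-model each of whose branch sets contains exactly one vertex of~$S$.
\end{lem}

\section{Examples}\label{examples}

Suppose that a group of automorphisms of $G$ acts transitively on a connected set $O$ of vertices. Then $O$ lies in a single part of every canonical tree-decomposition. Indeed, the nodes whose parts meet $O$ form an invariant subtree. The part or adhesion set at the centre of this subtree is invariant and meets $O$, so it contains~$O$.

\begin{ex}
Take any graph, and attach to each of its vertices a large wheel with that vertex as its hub. Each rim must lie in one part, although three vertices cut it in half. So outcome~(ii) of Theorem~\ref{main} is needed, and it may be needed at many nodes. Replacing the rims with powers of cycles gives rings of higher order.
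\end{ex}

\begin{ex}\label{torus}
Let $G$ be the cartesian product of two cycles of length $n\gg k$. Every canonical tree-decomposition of $G$ has $V(G)$ as a part. This part is not a ring of order at most $k$ with bounded petals, and $k$ vertices cut off a square of $\lfloor k/4\rfloor^2$ vertices from it. So the bound in outcome~(i) must be at least quadratic in~$k$. Moreover, $G$ has connectivity 4, and no canonical decomposition will raise this. Any proof has to handle separations of order $k$ in the presence of smaller ones.
\end{ex}

\begin{ex}
Join two large complete graphs by a matching of $k\ge 2$ edges. They are separated by $2^k$ sets of $k$ vertices, one vertex from each edge. These separations are not nested, but they differ only slightly. Our construction regards them as uncrossed, intersects their sides, and cuts at both ends of the matching.
\end{ex}

\section{Crossed cuts form rings}\label{rings}

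Throughout this section and the next, let $j,p\ge0$ be integers, and let $H$ be a $(p,j-1)$-unbreakable graph. Thus
\begin{equation}\label{basic}
|N(X)|\ge j\quad\text{whenever }|X|>p\text{ and }|X^*|>p .
\end{equation}
We use the constants
\[
h:=2p+j,\qquad d:=2p+3j,\qquad q:=6(j+1)(p+j).
\]

A \emph{cut} is a separation $(X,Z,Y)$ of order at most $j$ with $|X|,|Y|>p$. By~\eqref{basic}, every cut satisfies $|Z|=j$ and $Z=N(X)=N(Y)$, so it is determined by either side. It is \emph{large} if $|X|,|Y|>q$. Lemma~\ref{counting} and~\eqref{basic} give the following:

\begin{lem}\label{corner}
If $(X,Z,Y)$ and $(X',Z',Y')$ are cuts with $|X\cap X'|>p$ and $|Y\cap Y'|>p$, then both inclusions in Lemma~\ref{counting} are equalities between sets of size~$j$.\qed
\end{lem}

Two cuts $(X,Z,Y)$ and $(X',Z',Y')$ \emph{cross} if each of their four \emph{corners} $X\cap X'$, $X\cap Y'$, $Y\cap X'$ and $Y\cap Y'$ has more than $h$ vertices. A cut that crosses no cut is \emph{uncrossed}.

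\begin{lem}\label{links}
If $(X,Z,Y)$ and $(X',Z',Y')$ cross, then the four sets $Z\cap X'$, $Z\cap Y'$, $X\cap Z'$ and $Y\cap Z'$ have the same size.
\end{lem}

\begin{proof}
Each of these sets $Z\cap X'$ and $Z\cap Y'$ forms, together with $Z\cap Z'$ and either of $X\cap Z'$ and $Y\cap Z'$, the neighbourhood of a corner. By Lemma~\ref{corner}, all four neighbourhoods have size $j$. Hence $|Z\cap X'|=|Z\cap Y'|$ and $|X\cap Z'|=|Y\cap Z'|$. The two values agree because $|Z|=|Z'|$.
\end{proof}

Let $(X,Z,Y)$ be a cut. A \emph{split} of its side $Y$ consists of disjoint unions
\[
Y=Y_1\cup M\cup Y_2\qquad\text{and}\qquad Z=Z_1\cup W\cup Z_2
\]
such that $|Z_1|=|Z_2|=|M|$ and, for $i=1,2$, we have $|Y_i|>h$ and $N(Y_i)\sub M\cup W\cup Z_i$. By Lemma~\ref{links}, every cut that crosses $(X,Z,Y)$ induces a split of~$Y$. A side can have many splits, but they all divide $Z$ in the same way:

\begin{lem}\label{unique}
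Any two splits of $Y$ have the same set $W$ and the same pair $\{Z_1,Z_2\}$.
\end{lem}

\begin{proof}
Mark the sets of the second split by primes. As $|Y_i|>2p+j$ and $|M'|\le j$, each $Y_i$ meets $Y_1'$ or $Y_2'$ in more than $p$ vertices. The same holds with the two splits exchanged. We may therefore assume that both $I_1:=Y_1\cap Y_1'$ and $I_2:=Y_2\cap Y_2'$ have more than $p$ vertices. Since $X\sub I_i^*$, we have $|N(I_i)|\ge j$ by~\eqref{basic}.

Lemma~\ref{counting}, applied in $H[Y]$, yields
\[
|N(I_1)\cap Y|+|N(I_2)\cap Y|\le|M|+|M'|=j-\tfrac12\big(|W|+|W'|\big).
\]
Moreover, $N(I_i)\cap Z\sub(W\cup Z_i)\cap(W'\cup Z_i')$. These two subsets of $Z$ intersect in $W\cap W'$, and both avoid $R:=(Z_1\cap Z_2')\cup(Z_2\cap Z_1')$. Altogether,
\[
2j\le|N(I_1)|+|N(I_2)|\le 2j-\tfrac12\big(|W|+|W'|\big)+|W\cap W'|-|R| .
\]
Hence $W=W'$ and $R=\emptyset$, as required.
\end{proof}

\begin{prop}\label{ringprop}
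If $H$ has a large cut but no uncrossed large cut, then $H$ is a ring of order $j$ whose petals have size at most~$q$.
\end{prop}

\begin{proof}
Fix a large cut $(X,Z,Y)$. By Lemma~\ref{links}, any cut $(X',Z',Y')$ that crosses it exhibits $H$ as a ring of order $j$, with $W=Z\cap Z'$ and the four corners as petals. Among all representations of $H$ as a ring of order $j$ in which every petal has more than $h$ vertices and lies in $X$ or in $Y$, choose one with as many petals as possible.

Suppose that $|P_1|>q$, with $P_1\sub X$ say. Let $S:=W\cup Z_1\cup Z_2$ and $Q:=V(H)\sm(P_1\cup S)$. Then $(P_1,S,Q)$ is a cut, so $S=N(P_1)\sub X\cup Z$. Hence $Y\sub Q$, and this cut is large. By assumption it is crossed by some cut $(X'',Z'',Y'')$, which induces a split of~$Q$.

The ring provides another split of $Q$, into $P_2$, $Z_3$ and the rest, which divides $S$ into $Z_2$, $W$ and~$Z_1$. By Lemma~\ref{unique} we may assume that $Z_1\sub X''$, $W\sub Z''$ and $Z_2\sub Y''$. Then $|P_1\cap Z''|=|Z_1|$, by Lemma~\ref{links}. Replacing $P_1$ with the sequence $P_1\cap X''$, $P_1\cap Z''$, $P_1\cap Y''$ gives a representation with one more petal, contrary to our choice.
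\end{proof}

\section{Uncrossed cuts form stars}\label{stars}

A \emph{star} in $H$ is a non-empty set $\cD$ of non-empty vertex sets, no two of which touch. Our aim is to turn an uncrossed large cut into a canonical star. We shall do so by intersecting many similar sides. Such an intersection could vanish if the sides consisted of many small components, so we deal with that case first.

Given a set $Z$ of $j$ vertices, consider the components $K$ of $H-Z$ with $|K|\le d$ and $N(K)=Z$. If together they have more than $(j+1)d$ vertices, we call them the \emph{bundle} at~$Z$.

\begin{lem}\label{bundle}
If $H$ has a bundle, then the members of all its bundles form a star.
\end{lem}

\begin{proof}
Let $K$ and $K'$ be members of the bundles at $Z$ and at~$Z'$. Suppose that $K'$ contains a vertex $v\in Z$. Every member of the bundle at $Z$ that avoids $Z'$ is adjacent to $v$, and so lies in~$K'$. As at most $j$ members meet $Z'$, we obtain $|K'|>(j+1)d-jd=d$, a contradiction. So $K'$ avoids $Z$, and likewise $K$ avoids~$Z'$. If $K$ and $K'$ touch, their union is connected and avoids both $Z$ and $Z'$, whence $K=K'$.
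\end{proof}

Put $L:=(2j+1)d+jp$, and note that
\begin{equation}\label{slack}
q-L=jp+4p+3j\ge d+p\ge h .
\end{equation}

\begin{lem}\label{intersect}
Assume that $H$ has no bundle. Let $(X,Z,Y)$ be a large cut, and let $X_1,\dots,X_n\sub X$ satisfy $|N(X_i)|\le j$ and $|X\sm X_i|\le d$. Then $I:=X\cap X_1\cap\dots\cap X_n$ satisfies $|N(I)|=j$ and $|X\sm I|\le L$.
\end{lem}

\begin{proof}
We apply induction on $n$, the case $n=0$ being trivial. By the induction hypothesis and~\eqref{slack}, we have $|I|\ge|X|-L-d>p$. Let $J$ be the intersection of $X$ with any of the sets~$X_i$. Every such $J$ contains $I$ and satisfies $Y\sub J^*$. Repeated applications of Lemma~\ref{corner} therefore show that $|N(J)|=j$ for every such~$J$, including $J=I$. If $J$ avoids $N(I)$, then $N(I)\sub N(J)$, and hence $N(J)=N(I)$. In that case $J$ is a union of components of $H-N(I)$.

For each $v\in N(I)\cap X$ choose a set $X_i$ that misses $v$, and let $I'$ be the intersection of $X$ with these at most $j$ sets. Then $|X\sm I'|\le jd$, and $I'$ avoids $N(I)$. Thus $I'\sm I$ is a union of components of $H-N(I)$. Let $K$ be one of them. Some $X_i$ does not contain~$K$. Since $I'\cap X_i$ is also a union of components of $H-N(I)$, this $X_i$ avoids $K$ altogether. Hence $|K|\le d$.

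As there is no bundle, those $K$ with $N(K)=N(I)$ have at most $(j+1)d$ vertices in total. For each $v\in N(I)$, the union of those $K$ that are not adjacent to $v$ has fewer than $j$ neighbours and does not touch~$I$. By~\eqref{basic} it has at most $p$ vertices. Therefore $|X\sm I|\le jd+(j+1)d+jp=L$.
\end{proof}

\begin{prop}\label{starprop}
If $H$ has no bundle but has an uncrossed large cut, then $H$ has a canonical star $\cD$ such that $|N(D)|=j$, $|D|>h$ and $|D^*|>q$ for all $D\in\cD$.
\end{prop}

\begin{proof}
Let $s$ be the least size of a side of an uncrossed large cut, and let $\cX$ be the set of all such sides of size~$s$. Put $g:=h+j$. Then $d=g+j$ and $s>q\ge3g$.

Let $X,X'\in\cX$, and let $(X,Z,Y)$ and $(X',Z',Y')$ be their cuts. Call $X$ and $X'$ \emph{near} if $|X\sm X'|\le g$, and \emph{far} if $|X\cap X'|\le g$. Both relations are symmetric, since $|X|=|X'|$, and they exclude each other.

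We claim that one of them holds. As the cuts do not cross, some corner has at most $h$ vertices. If this is $X\cap Y'$ or $Y\cap X'$, the two sets are near. If it is $X\cap X'$, they are far. Suppose that it is $Y\cap Y'$. By the choice of $s$ we have $|X|\le|Y'|$, and subtracting $|X\cap Y'|$ from both sides gives
\[
|X\cap X'|\le|Y\cap Y'|+|Z\cap Y'|\le h+j .
\]
So again they are far, which proves the claim.

Two sets that are near a third have at least $s-2g>g$ common vertices, so they are near each other. Thus nearness is an equivalence relation on~$\cX$. For each of its classes $\mathcal C$ let
\[
D_{\mathcal C}:=\bigcap_{X'\in\mathcal C}X'\ \cap\bigcap_{X'\in\cX\sm\mathcal C}(X')^* .
\]
If $X\in\mathcal C\ne\mathcal C'$, then $D_{\mathcal C}\sub X$ and $D_{\mathcal C'}\sub X^*$. So these sets do not touch each other, and $|D_{\mathcal C}^*|>q$.

Fix $X\in\mathcal C$. If $X'$ is near $X$, then $X\cap X'$ misses at most $g$ vertices of $X$, and $Y\cap Y'$ misses at most $g+j=d$ vertices of~$Y$. If $X'$ is far from $X$, then $X\cap Y'$ misses at most $d$ vertices of $X$, and $Y\cap X'$ misses at most $d$ vertices of~$X'$. In either case both corners have more than $q-d\ge p$ vertices. By Lemma~\ref{corner}, the corner $X\cap X'$ in the first case, and $X\cap Y'$ in the second, has exactly $j$ neighbours.

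Hence $D_{\mathcal C}$ is an intersection as in Lemma~\ref{intersect}. It has $j$ neighbours, and more than $q-L\ge h$ vertices by~\eqref{slack}. The sets $D_{\mathcal C}$ form the desired star.
\end{proof}

\section{The decomposition}\label{decomposition}

A star $\cD$ in $H$ defines a tree-decomposition with a central part $V(H)\sm\bigcup\cD$ and a leaf part $D\cup N(D)$ for every $D\in\cD$. We shall decompose its torsos recursively. Since torsos have edges that $H$ does not have, we must make sure that their connectivity reflects that of~$H$.

Fix $k$. Call a graph $H'$ with $V(H')\sub V(H)$ \emph{faithful} to $H$ if
\begin{enumerate}[(F1)]
\item for every separation $(X,Z,Y)$ of $H$ of order at most $k$ there is a separation $(X',Z',Y')$ of $H'$ with $X'\sub X$, $Y'\sub Y$ and $|Z'|\le|Z|$;
\item the ends of every edge of $H'$ are joined by a path in $H$ that has no inner vertex in~$H'$.
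\end{enumerate}
Faithfulness is clearly transitive. In (F1) we have $X\cap V(H')\sub X'\cup Z'$, and similarly for~$Y$. Therefore:
\begin{equation}\label{transfer}
\parbox{0.8\textwidth}{\it if $H'$ is faithful to $H$ and $(q_k,k)$-unbreakable, then $V(H')$ is $(q_k+k,k)$-unbreakable in $H$.}
\end{equation}

Call a set $D\sub V(H)$ with neighbourhood $S$ \emph{solid} if
\begin{enumerate}[(S1)]
\item $|Z\cap D|\ge\min\{|S\cap X|,|S\cap Y|\}$ for every separation $(X,Z,Y)$ of $H$ of order at most~$k$;
\item any two vertices of $S$ have neighbours in a common component of $H[D]$.
\end{enumerate}

\begin{lem}\label{faithful}
The central torso of a star of solid sets is faithful to~$H$.
\end{lem}

\begin{proof}
Condition (F2) follows from~(S2). For (F1), obtain $Z'$ from $Z$ as follows. For every set $D$ of the star, replace $Z\cap D$ with the smaller of the sets $N(D)\cap X$ and $N(D)\cap Y$. Then $|Z'|\le|Z|$ by~(S1). Let $X'$ and $Y'$ consist of the remaining vertices of the torso in $X$ and in $Y$, respectively. No set $N(D)$ meets both $X'$ and $Y'$, so $(X',Z',Y')$ is a separation of the torso.
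\end{proof}

For the next two statements we keep the assumptions and constants of Section~\ref{rings}.

\begin{lem}\label{large}
If $|N(D)|\le j$, $|D|>h$ and $|D^*|>p$, then $D$ is solid.
\end{lem}

\begin{proof}
Let $S:=N(D)$. By~\eqref{basic}, every subset of $D$ with fewer than $j$ neighbours has at most $p$ vertices.

Suppose that $(X,Z,Y)$ violates~(S1). Then $N(X\cap D)\sub(Z\cap D)\cup(S\sm Y)$ has fewer than $|S|\le j$ vertices, so $|X\cap D|\le p$. Similarly $|Y\cap D|\le p$. As $|Z\cap D|\le j$, we obtain $|D|\le h$, a contradiction.

If $u,v\in S$ violate (S2), then $D$ is the union of two sets with neighbourhoods in $S\sm\{u\}$ and $S\sm\{v\}$, respectively. So $|D|\le2p$, again a contradiction.
\end{proof}

\begin{prop}\label{step}
Assume that $H$ has a large cut and is not a ring of order $j$ whose petals have size at most~$q$. Then $H$ has a canonical tree-decomposition of adhesion $j$ such that every torso has fewer vertices than $H$, and is faithful to $H$ or has at most $q$ vertices.
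\end{prop}

\begin{proof}
If $H$ has a bundle, we take the star from Lemma~\ref{bundle}. Its leaf torsos have at most $d+j\le q<|H|$ vertices. Its central torso is smaller than $H$, and it is also the central torso of the star formed by the unions $U$ of the individual bundles. Each such $U$ has $j$ neighbours and more than $(j+1)d\ge h$ vertices. If $|U^*|\le p$ for some $U$, the central torso has at most $p+j\le q$ vertices. Otherwise it is faithful to $H$, by Lemmas \ref{large} and~\ref{faithful}.

Now suppose that $H$ has no bundle. By Proposition~\ref{ringprop} it has an uncrossed large cut, and we take the star $\cD$ from Proposition~\ref{starprop}. For every $D\in\cD$ the triple $(D,N(D),D^*)$ is a cut both of whose sides have more than $h$ vertices. By Lemma~\ref{large}, both sides are solid. The leaf torso at $D$ is the central torso of the star $\{D^*\}$. So all torsos are smaller than $H$, and faithful to it by Lemma~\ref{faithful}.
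\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a graph \emph{basic} if it is $(q_j,j)$-unbreakable for every $j\le k$, or if for some $j\le k$ it is a ring of order $j$ whose petals have size at most~$q_j$. We prove the following by induction on~$|H|$:
\begin{equation}\label{claim}
\parbox{0.8\textwidth}{\it every graph $H$ has a canonical tree-decomposition of adhesion at most $k$ in which every torso is basic, and is faithful to $H$ or has at most $q_k$ vertices.}
\end{equation}

If $H$ is basic, take the decomposition with one part. Otherwise let $j\le k$ be minimal such that $H$ is not $(q_j,j)$-unbreakable, and put $p:=q_{j-1}$. Then $H$ is $(p,j-1)$-unbreakable, the constant $q$ equals $q_j$, and $H$ has a large cut. So Proposition~\ref{step} applies.

Decompose each of the resulting torsos by the induction hypothesis, and combine these decompositions by Lemma~\ref{glue}. No choices are involved. The additional torsos created by that lemma are complete graphs of order at most $k\le q_k$, so they are basic. A torso with more than $q_k$ vertices can only arise from a torso with more than $q_k$ vertices, so it is faithful to $H$ by transitivity. This proves~\eqref{claim}.

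Apply~\eqref{claim} to $G$, and consider a part whose torso is not a ring as in~(ii). If the part has at most $q_k$ vertices, it is trivially $(q_k+k,k)$-unbreakable in~$G$. If it has more, this follows from~\eqref{transfer}.
\end{proof}

\section{Graphs without a $(k+1)$-block}\label{blocksec}

In a ring with small petals only the vertices of $W$ can have large degree. In an unbreakable part, the vertices of large degree cannot be separated. Let us make this precise, putting $\Delta_k:=2q_k+k^2+2k$.

\begin{lem}\label{degree}
Let $H$ be a torso of a tree-decomposition of $G$ of adhesion at most~$k$. Assume that $H$ is basic, and that it is faithful to $G$ or has at most $q_k$ vertices. Then the vertices of degree greater than $\Delta_k$ in $H$ either number at most $k$ or lie in a common $(k+1)$-block of~$G$.
\end{lem}

\begin{proof}
If $|H|\le q_k$, there are no such vertices. If $H$ is a ring as in the definition of `basic', every vertex outside $W$ has degree at most $2q_k+2k$, and $|W|\le k$. So we may assume that $H$ is $(q_k,k)$-unbreakable and faithful to~$G$.

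Let $(X,Z,Y)$ be a separation of $G$ of order at most~$k$. By~\eqref{transfer} we may assume that $|X\cap V(H)|\le q_k+k$. Any $u\in X\cap V(H)$ then has at most $q_k+2k$ neighbours in $H$ that lie in $X\cup Z$. By (F2), each of its neighbours in $H$ that lies in $Y$ is adjacent in $G$ to a component of $G-V(H)$ that meets~$Z$. There are at most $k$ such components, and the neighbours of each lie in a single adhesion set. Hence $u$ has degree at most $q_k+2k+k^2\le\Delta_k$ in~$H$.

Thus no two vertices of degree greater than $\Delta_k$ in $H$ are separated in $G$ by at most $k$ other vertices. If there are more than $k$ of them, they extend to a $(k+1)$-block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blockthm}]
Apply Lemma~\ref{degree} to the decomposition from~\eqref{claim}.
\end{proof}

In particular, a graph without a $(k+1)$-block has a canonical tree-decomposition in which every torso has at most $k$ vertices of degree greater than~$\Delta_k$. Conversely, for $k\ge1$, a graph with such a decomposition has no $(\Delta_k+2)$-block \cite[Theorem~1(ii)]{Weissauer}. So the block number is bounded on a class of graphs if and only if this is witnessed by canonical tree-decompositions.

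\section{Graphs without a subdivision of $K^r$}\label{topsec}

Throughout this section let $r\ge2$, $\ell:=r(r-1)$ and $k:=\ell-1$, and let $G$ be a graph without a subdivision of~$K^r$. By a \emph{block} we mean an $\ell$-block of $G$, and by a \emph{model} a $K^{3\ell}$-model in~$G$. Our first lemma is essentially from~\cite{EW}; we include its short proof.

\begin{lem}\label{distinguish}
Every block is distinguished from every model by a separation of order less than~$\ell$.
\end{lem}

\begin{proof}
Pick vertices $v_1,\dots,v_r$ in the block. Form $G'$ from $G$ by replacing each $v_a$ with $r-1$ copies $v_{ab}$ $(b\ne a)$, and let $S$ be the set of all $\ell$ copies. At least $2\ell$ branch sets of the model avoid $v_1,\dots,v_r$, and these form a clique model in~$G'$.

If $G'$ had a $K^\ell$-model with one vertex of $S$ in each branch set, we could link $v_{ab}$ to $v_{ba}$ within their two branch sets, for all $a<b$. This would give a subdivision of $K^r$ in~$G$. By Lemma~\ref{rooted}, therefore, $G'$ has a separation $(X,Z,Y)$ of order less than $\ell$ such that $Y$ contains a branch set and avoids~$S$.

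Return to $G$ by placing $v_a$ in $X$ if one of its copies lies there, and in $Z$ otherwise. This is a separation of $G$ of order less than~$\ell$. Since $|S|>|Z|$, some $v_a$ is placed in~$X$. So the block points to $X$, while the model points to~$Y$.
\end{proof}

\begin{lem}\label{twosides}
Let $(D,S,D')$ be a separation of minimum order that distinguishes a block, pointing to $D$, from a model, pointing to~$D'$. Then $N(D)=S$, the set $D$ is solid, and $G[S\cup D']$ has a $K^{|S|}$-model with one vertex of $S$ in each branch set.
\end{lem}

\begin{proof}
Let $B$ be the block. As $|S|<\ell$, the set $B\sm S$ lies in one component $C$ of $G[D]$. Then $B\sub C\cup N(C)$, so $(C,N(C),C^*)$ also distinguishes $B$ from the model. Hence $N(C)=S$. This gives $N(D)=S$ and~(S2).

Suppose that a separation $(X,Z,Y)$ of order at most $k$ violates (S1), and assume that $B$ points to~$X$. Then $B$ lies in the union of $X\cap D$ and $S':=(Z\cap D)\cup(S\sm Y)$. The set $S'$ contains $N(X\cap D)$ and is smaller than~$S$. So the separation with side $X\cap D$ and separator $S'$ distinguishes $B$ from the model, a contradiction.

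Finally, at least $3\ell-|S|\ge2|S|$ branch sets of the model avoid $S$ and hence lie in~$D'$. A separation of $G[S\cup D']$ of the kind excluded in Lemma~\ref{rooted} would extend to a separation of $G$ of order less than $|S|$ distinguishing $B$ from the model. So that lemma yields the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topthm}]
Let $(T,\cV)$ be the decomposition from Theorem~\ref{ToT}. Every block and every model orients the edges of $T$ towards a unique node, its \emph{home}. By Lemma~\ref{distinguish}, no node is the home of both a block and a model.

Call an oriented edge of $T$ \emph{critical} if it is traversed by a path from the home of a block to the home of a model, and has a smallest adhesion set among the edges of that path. By Theorem~\ref{ToT}, every critical edge induces a separation as in Lemma~\ref{twosides}, with $D$ at its tail and $D'$ at its head.

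Colour a node blue if it can be reached from the home of a block by a path that traverses no edge in a critical direction. Colour all other nodes red. Then the homes of blocks are blue, the homes of models are red, and every edge from a blue to a red node is critical in that direction. Contract all edges of $T$ whose ends have the same colour, merging the corresponding parts. The resulting tree-decomposition is canonical and has adhesion at most~$k$.

Let $H$ be the torso at a blue node. Contracting the clique models provided by Lemma~\ref{twosides}, one for each incident edge, shows that $H$ is a minor of $G$ in which every vertex of $H$ lies in its own branch set. If $H$ had a $K^{3\ell}$ minor, then $G$ would have a model all whose branch sets meet $V(H)$. For each incident edge, one of these branch sets avoids the adhesion set, so the model points towards our blue node. Its home would thus be blue, a contradiction. Hence $H$ has no $K^{3\ell}$ minor, and so no $K^{3r^2}$ minor.

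Now let $H$ be the torso at a red node. By Lemma~\ref{twosides}, it is the central torso of a star of solid sets, or equal to~$G$. So it is faithful to $G$, by Lemma~\ref{faithful}. No $\ell$ vertices of $H$ lie in a common block: such a block would point towards our red node at every incident edge, and its home would be red.

Decompose every red torso as in~\eqref{claim}, leave the blue torsos intact, and combine these decompositions by Lemma~\ref{glue}. The result is canonical and has adhesion at most $k<r^2$. Every torso that arises from a red torso is basic, and is faithful to $G$ or has at most $q_k$ vertices. By Lemma~\ref{degree} and the previous paragraph, it has at most $k$ vertices of degree greater than~$\Delta_k$. The same is trivially true of the additional torsos created by Lemma~\ref{glue}.
\end{proof}

\section{Open problems}

Theorem~\ref{main} is a coarse result. For small $k$ it does not recover the exact descriptions in \cite{CK,KP,Tutte}, and we do not know the right order of magnitude for~$q_k$. Example~\ref{torus} gives only a quadratic lower bound. For vertex-transitive graphs, where the theorem says that the graph itself is unbreakable or a ring, the work of DeVos and Mohar~\cite{DM} suggests that the truth is polynomial.

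\begin{prob}
Does Theorem~\ref{main} hold with bounds that are polynomial in~$k$?
\end{prob}

Our construction is explicit, but we have not turned it into an efficient algorithm.

\begin{prob}
Can a decomposition as in Theorem~\ref{main} be computed in time $f(k)\,|G|^{O(1)}$?
\end{prob}

\end{document}
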